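# Global action–angle variables for the SU(n,n) Calogero–Ruijsenaars system at all couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fehér and Görbe described the full phase space of Marshall's reduction of the Heisenberg double of SU(n,n), assuming $u+v\ne0$, in coordinates adapted to the particle positions. We construct a global model for all real $u,v$ in which all the commuting flows are linear. We determine the exact range of the action variables and all their fibres. At $u+v=0$ the model is a symplectic $\mathbb Z_2$-orbifold. We also obtain the dual system, which is of van Diejen type, and the factorized scattering in the presence of bound particles.

## 1. The system and previous results

Fix $n\ge2$, $x>0$ and $u,v\in\mathbb R$, and put
$$t=e^{-x},\qquad a=e^{-2u},\qquad b=e^{2v}.$$
Let $J=\operatorname{diag}(1_n,-1_n)$ and $[\xi,\eta]=\xi^\dagger J\eta$. Write $A^*=JA^\dagger J$ for matrices and $\xi^*=\xi^\dagger J$ for vectors.

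Define $w\in\mathbb R^n$ by $w_j=(1-t)^{1/2}t^{(j-n)/2}$, so that $|w|^2=t^{1-n}-t$. We identify $w$ with $(w,0)\in\mathbb C^{2n}$. Let $\nu$ be the upper triangular matrix with positive diagonal such that $\nu\nu^\dagger=t+ww^\dagger$. This is the real matrix $\nu(x)$ of [FG].

The constraint surface $\mathcal C$ consists of the matrices
$$K=gB_R^{-1}=B_Lg_R^{-1},\qquad B_R^{-1}=\begin{pmatrix}e^{-v}&\alpha\\0&e^{v}\end{pmatrix},\qquad B_L=\begin{pmatrix}e^{u}\nu&\chi\\0&e^{-u}\end{pmatrix},$$
where $g,g_R\in\mathrm{SU}(n,n)$ and $\alpha,\chi$ are complex $n\times n$ matrices. The ambient symplectic form is
$$\omega=\tfrac12\operatorname{Im}\operatorname{tr}(dB_LB_L^{-1}\wedge dg\,g^{-1})+\tfrac12\operatorname{Im}\operatorname{tr}(dB_RB_R^{-1}\wedge dg_Rg_R^{-1}).\tag{1.1}$$
The gauge transformations are $K\mapsto\eta_LK\eta_R^{-1}$, with $\eta_L,\eta_R\in\mathrm S(\mathrm U(n)\times\mathrm U(n))$ and $\eta_Lw\in\mathbb Cw$. The reduced phase space $M$ is the quotient of $\mathcal C$ by them.

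The commuting Hamiltonians are $\mathcal H_k=\frac1{2k}\operatorname{tr}(KK^*)^k$, $k\ge1$. The time-$s$ flow of $\mathcal H_k$ multiplies $K$ on the left by the exponential of the traceless part of $is(KK^*)^k$. The particle positions $q_1\ge\dots\ge q_n\ge0$ are defined by the singular values $e^{\pm q_j}$ of $g$. In Darboux coordinates $\hat p_j=\log\sinh q_j$ and $\hat q_j$,
$$\mathcal H_1=-\frac{a+b}2\sum_je^{-2\hat p_j}+\sum_j\cos\hat q_j\sqrt{(1+e^{-2\hat p_j})(1+ab\,e^{-2\hat p_j})}\prod_{k\ne j}\Big[1-\frac{\sinh^2(x/2)}{\sinh^2(\hat p_j-\hat p_k)}\Big]^{1/2}.$$

**Previous results.**

- Marshall [Ma] derived this system on a dense open part of $M$.
- Fehér and Görbe [FG, Proposition 3.3 and Theorem 3.6] proved that for $u+v\ne0$, $M$ is a symplectic manifold with global model $\mathbb C^{n-1}\times\mathbb C^\times$. In that model the $\hat p_j$ generate rotations of the coordinates. They posed the construction of the dual system as an open problem.
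- Fehér and Marshall [FM1, FM2] solved the analogous problem for the compact group SU(2n), assuming $|u|\ne|v|$. They state in [FM2] that the SU(n,n) case appears more complicated and leave it for the future.
- Pusztai [P1, P2] obtained duality and scattering for the undeformed, repulsive hyperbolic $BC_n$ Sutherland system.

To our knowledge the SU(n,n) problem has remained open. We solve it and remove the hypothesis $u+v\neq0$. In contrast to the two solved cases, compact and noncompact Liouville fibres coexist here, and the model has to pass through the thresholds between them.

We use Lu's reduction theorem [Lu]: where the effective gauge group acts freely, $\mathcal C$ is a manifold and $\omega|_{\mathcal C}$ descends to a symplectic form on the quotient. From [FG] we use the result just quoted and the formula for the flows. The triples of Section 3, equation (3.2), and the use of complex conjugation are adapted from [FM1]. The key new step is Lemma 4, which reduces the constraints to sign and interlacing questions for rational functions.

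## 2. Results

### The action domain

Let $y_1\ge\dots\ge y_n$ be the eigenvalues of $\cosh2v-\frac12\alpha\alpha^\dagger$. They are gauge invariant. We shall see that $\mathcal H_k=\frac1k\sum_jT_k(y_j)$, where $T_k$ is the Chebyshev polynomial. If $|y_j|\ge1$, write $|y_j|=\cosh2\lambda_j$ with $\lambda_j\ge0$. Call the index $j$ *bound* if $|y_j|>1$. Put
$$\gamma=\min(|u|,|v|)\ \text{ if }uv<0,\qquad \gamma=0\ \text{ if }uv\ge0.$$
Let $\mathcal P\subset\mathbb R^n$ be defined by the following conditions.

- **(P1)** $y_1>\dots>y_n$.
- **(P2)** $y_1\le\cosh2\gamma$ if $uv<0$ or $u=v=0$. Otherwise $y_1<1$.
- **(P3)** If $y_j,y_{j+1}$ are both $\ge1$ or both $\le-1$, then $|\lambda_j-\lambda_{j+1}|\ge x/2$. The inequality is strict if $\lambda_j\lambda_{j+1}=0$.

The interior $\mathcal P^\circ$ is obtained by making all inequalities strict, and it is dense in $\mathcal P$. Call $y\in\mathcal P$ *exceptional* if $u=v=0$ and $y_1=1$.

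The *facet functions* are
$$\ell_0=\gamma-\lambda_1,\qquad \ell_j=|\lambda_j-\lambda_{j+1}|-x/2.$$
Here $\ell_0$ is defined where $y_1>1$, and $\ell_j$ where $y_j,y_{j+1}$ are both $>1$ or both $<-1$. A facet function is *active* at $y$ if it vanishes there. Near a nonexceptional point, $\mathcal P$ is given by $\ell_i\ge0$ for the active $\ell_i$.

### The model

Suppose first that $(u,v)\neq(0,0)$. Regard $\tau\in\mathbb R^n$ as the covector $\sum\tau_jdy_j$, and set
$$\Gamma_y=\sum_{j\text{ bound}}2\pi\mathbb Z\,d\lambda_j+\sum_{\ell_i\text{ active}}\mathbb R\,d\ell_i,\qquad \mathcal M=\{(y,\tau\bmod\Gamma_y):y\in\mathcal P\}.$$
Give $\mathcal M$ the quotient topology from $\mathcal P\times\mathbb R^n$.

Its charts are those of a symplectic cut [Le]. Near $y^0\in\mathcal P$, complete the active $\ell_i$ to a coordinate system by functions $I_k$. Take these to be the non-bound $y_j$, together with enough bound $\lambda_j$ to complete the $d\ell_i$ to a basis of $\sum\mathbb Z\,d\lambda_j$. Write
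$$\tau=\sum\theta_i\,d\ell_i+\sum\beta_k\,dI_k,\qquad \zeta_i=\sqrt{\ell_i}\,e^{i\theta_i}.$$
Then $(\zeta,I,\beta)$ are local coordinates, and $\sum dy_j\wedge d\tau_j$ extends to
$$\omega_0=i\sum d\zeta_i\wedge d\bar\zeta_i+\sum dI_k\wedge d\beta_k.$$

For $u+v=0$ we make the following modifications.

- If $u=-v\ne0$, replace $\zeta_0$ by $\sqrt{2\ell_0}\,e^{i\theta_0/2}$, which is defined up to sign.
- If $u=v=0$, write $y_1=1-\sigma_1^2/2$ and use $I_1=\sigma_1\in\mathbb R$ as a coordinate near $y_1=1$. Make the same construction, and identify $(\sigma_1,\beta_1)$ with $(-\sigma_1,-\beta_1)$. Nothing changes over $y_1<1$.

Thus $(\mathcal M,\omega_0)$ is a symplectic manifold if $u+v\ne0$. If $u+v=0$, it is a symplectic orbifold with transverse singularity $\mathbb C/\{\pm1\}$ along $y_1=\cosh2v$.

**Theorem 1.** *Let $u,v\in\mathbb R$ be arbitrary.*

1. *The image of $y:M\to\mathbb R^n$ is exactly $\mathcal P$. In particular, the Lax matrix $\alpha^\dagger\alpha$ has simple spectrum everywhere.*
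2. *There is a homeomorphism $\Psi:\mathcal M\to M$ preserving $y$, given explicitly by (5.1) and (5.2). In every chart, $\Psi$ lifts locally to a smooth map into $\mathcal C$ that pulls $\omega$ back to $\omega_0$. For $u+v\ne0$, $\Psi$ is a symplectomorphism.*
3. *Under $\Psi$, the flow of $\mathcal H_k$ is the translation $\tau\mapsto\tau+s\,d\mathcal H_k$.*

For $u+v=0$, part 2 is the precise sense in which we identify $M$ with a symplectic orbifold.

The theorem has the following immediate consequences.

- The fibre over a nonexceptional $y$ is $\mathbb T^{e-r}\times\mathbb R^{n-e}$, where $e$ counts the bound indices and $r$ the active facet functions.
- For fixed $n,x$, two systems $(M,(\mathcal H_k))$ with $u+v\ne0$ are symplectically isomorphic if and only if they have the same $\gamma$.
- For $u=-v\ne0$, $M$ is still homeomorphic to $\mathbb C^{n-1}\times\mathbb C^\times$. Indeed, $\mathcal M$ is the same topological space as for any other pair $(u,v)$ with the same $\gamma$.

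### Duality and scattering

Define
$$A_j=e^{v-u}\frac{\sqrt{(\cosh2u-y_j)(\cosh2v-y_j)}}{1-y_j^2}\prod_{k\ne j}\frac{\sqrt{y_j^2+y_k^2-2y_jy_k\cosh x+\sinh^2x}}{|y_j-y_k|},$$
$$V=\frac{e^{v-u}}{2\sinh^2\frac x2}\Big[\sinh u\sinh v\Big(\prod_j\frac{\cosh x-y_j}{1-y_j}-1\Big)-\cosh u\cosh v\Big(\prod_j\frac{\cosh x+y_j}{1+y_j}-1\Big)\Big].$$

**Theorem 2.** *Wherever all $y_j\ne\pm1$, the dual Hamiltonian $\hat H=\sum_j\sinh^2q_j$ is*
$$\hat H\circ\Psi=\sum_jA_j(y)\cosh\Big(2\tau_j\sqrt{1-y_j^2}\Big)+V(y).$$
*For $u+v\ne0$, the functions $\sum_j\sinh^{2k}q_j$, $1\le k\le n$, form a Liouville integrable system on $\mathcal M$ with complete flows. Composing $\Psi$ with the model of [FG] gives a global action–angle duality $\mathcal M\to\mathbb C^{n-1}\times\mathbb C^\times$.*

Put $S(\vartheta)=1+\sinh^2(x/2)/\sin^2(\vartheta/2)$. For $y_j=\cos\vartheta_j$, the pair factor in $A_j$ equals $\sqrt{S(\vartheta_j-\vartheta_k)S(\vartheta_j+\vartheta_k)}$. So $\hat H$ is of van Diejen type.

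**Theorem 3.** *Follow the flow of $\mathcal H_1$ from $\Psi(y,\tau)$, with $y$ nonexceptional. As $s\to\pm\infty$, the positions are, up to order and bounded terms,*
$$|s|\sqrt{1-y_j^2}\quad(|y_j|<1),\qquad \log|s|\quad(|y_j|=1),\qquad 0\quad(|y_j|>1).$$
*For $|y_j|<1$ write $y_j=\cos\vartheta_j$ with $0<\vartheta_j<\pi$. Suppose the speeds $\sin\vartheta_j$ are distinct, and list these indices as $j_1,j_2,\dots$ by decreasing speed. Then*
$$q_k(s)=\pm(s+\tau_{j_k})\sin\vartheta_{j_k}+\tfrac12\log(2A_{j_k})-\tfrac12\sum_{i<k}\log S(\vartheta_{j_i}-\vartheta_{j_k})+o(1).$$

## 3. Reformulation of the constraints

Put
$$N=B_R^{-1}(B_R^{-1})^*=\begin{pmatrix}b^{-1}-\alpha\alpha^\dagger&\sqrt b\,\alpha\\-\sqrt b\,\alpha^\dagger&b\end{pmatrix},$$
$$N_L(\chi)=B_LB_L^*=\begin{pmatrix}a^{-1}(t+ww^\dagger)-\chi\chi^\dagger&\sqrt a\,\chi\\-\sqrt a\,\chi^\dagger&a\end{pmatrix}.$$
Then $K=gB_R^{-1}$ lies in $\mathcal C$ if and only if
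$$gNg^{-1}=N_L(\chi)\quad\text{for some }\chi.\tag{3.1}$$

Let $\Pi_-=\operatorname{diag}(0_n,1_n)$. To $K$ attach the triple
$$(\alpha,F,\Pi)=(\alpha,\ g^{-1}w,\ g^{-1}\Pi_-g),$$
and call such triples *admissible*. Allowing $g\in\mathrm U(n,n)$ gives the same triples, since left multiplication by some $\operatorname{diag}(1_n,\eta)$ corrects the determinant.

Two matrices $K$ with the same triple differ by a left gauge transformation fixing $w$. A general left gauge transformation only changes the phase of $F$. Hence $M$ is the set of admissible triples modulo
$$(\alpha,F,\Pi)\mapsto(k_1\alpha k_2^{-1},\,kF,\,k\Pi k^{-1}),\qquad k=\operatorname{diag}(k_1,k_2)\in\mathsf U:=\mathrm U(n)\times\mathrm U(n).$$

Consider the pairs $(F,\Pi)$ such that $\Pi=\Pi^*=\Pi^2$ has negative definite range of dimension $n$, $\Pi F=0$, and $[F,F]=|w|^2$. They form a closed set on which $\mathrm{SU}(n,n)$ acts transitively. The map $g\mapsto(F,\Pi)$ is a principal bundle over this set, and its structure group preserves the closed condition (3.1). Therefore *the admissible triples form a closed set, and smooth families of them lift locally to smooth families in $\mathcal C$.*

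Block multiplication gives $N_L\Pi_-N_L-t\Pi_-=aN_L-t-ww^*$. So every admissible triple satisfies
$$N\Pi N-t\Pi=aN-t-FF^*.\tag{3.2}$$

Using $\mathsf U$, we may take $\alpha=\sigma=\operatorname{diag}(\sigma_j)$ with $\sigma_j=\sqrt{2\cosh2v-2y_j}$. Then $N$ is the direct sum of the blocks
$$N_j=\begin{pmatrix}b^{-1}-\sigma_j^2&\sqrt b\,\sigma_j\\-\sqrt b\,\sigma_j&b\end{pmatrix}\quad\text{on }\operatorname{span}(e_j,e_{n+j}).$$
Each $N_j$ has determinant $1$ and trace $2y_j$, which gives $\mathcal H_k=\frac1k\sum T_k(y_j)$. We call the eigenvalues $z,z^{-1}$ of $N_j$ its *roots*. They are real or of modulus one.

If $z\ne\pm1$, the spectral projection in this block is $P_z=(N_j-z^{-1})/(z-z^{-1})$, and
$$[e_j,P_ze_j]=\rho(z):=\frac{z-b}{z-z^{-1}}.\tag{3.3}$$
A *block phase* is an element of $\mathsf U$ that is scalar on every block. Block phases fix $\sigma$.

For any $y\in\mathbb R^n$ define
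$$p(z)=\prod_j(z+z^{-1}-2y_j),\qquad m(z)=\frac{t(z-a)}{z^2-t}\Big(\frac{p(t/z)}{p(z)}-1\Big),$$
and let $\phi(z)=a+t/a-z-t/z$. Real Laurent polynomials form a free $\mathbb R[\phi]$-module with basis $1,z^{-1}$. Thus there are unique real polynomials $D,E$ with
$$p(z)=D(\phi(z))+(z^{-1}-a^{-1})E(\phi(z)).\tag{3.4}$$
Since $\phi(t/z)=\phi(z)$, we have
$$E(\phi(z))=\frac{p(z)-p(t/z)}{z^{-1}-z/t},\qquad m(z)=\frac{z-a}{z}\,\frac{E(\phi(z))}{p(z)},\qquad D(0)=p(a).\tag{3.5}$$
The leading terms of $D(s)$ and $E(s)$ are $(-s)^n$ and $|w|^2(-s)^{n-1}$.

**Lemma 4.** *Let $G=\chi\chi^\dagger$. Then $\det(z-N_L(\chi))=z^np(z)$ if and only if*
$$D(s)=\det(G-s),\qquad E(s)/D(s)=w^\dagger(G-s)^{-1}w.\tag{3.6}$$
*In that case $[w,(z-N_L)^{-1}w]=m(z)$. Consequently:*

1. *Every admissible triple satisfies $[F,(z-N)^{-1}F]=m(z)$.*
2. *If $(\alpha,F,\Pi)$ is admissible, the admissible triples with the same $\alpha$ are exactly $(\alpha,RF,R\Pi R^{-1})$, where $R\in\mathrm U(n,n)$ commutes with $N$.*

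*Proof.* The Schur complement of the lower right block of $z-N_L$ is
$$\frac z{z-a}\Big(G-\phi(z)+(z^{-1}-a^{-1})ww^\dagger\Big).$$
The determinant formula for a rank-one perturbation gives
$$z^{-n}\det(z-N_L)=\det(G-\phi)\Big(1+(z^{-1}-a^{-1})\,w^\dagger(G-\phi)^{-1}w\Big).$$
Uniqueness in (3.4) proves the equivalence. The rank-one inversion formula and (3.5) give the resolvent identity, and hence assertion 1.

By (3.6), $y$ determines both the spectrum of $G$ and the spectral measure of $w$. It therefore determines $G$ up to conjugation by a unitary matrix fixing $w$. So it determines $\chi$ up to a left gauge transformation fixing $w$. Two admissible triples with the same $\alpha$ can thus be realized with the same $\chi$. By (3.1), their matrices $g$ then differ by an element commuting with $N$. The converse is clear. ∎

## 4. The actions lie in $\mathcal P$

Take an admissible triple with $\alpha=\sigma$. By Lemma 4,
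$$m(z)=\sum_j[F_j,(z-N_j)^{-1}F_j],$$
where $F_j$ is the component of $F$ in block $j$. This restricts the poles of $m$ in two ways.

**(R1)** *A pole $z_0\ne\pm1$ is simple. Its residue is positive if $z_0<-1$, and has the sign of $-v$ if $z_0>1$.*

Indeed, $N$ is semisimple at $z_0$. For real $z_0$, the matrix $JP_{z_0}$ in each relevant block is Hermitian of rank one. Its diagonal entries are $(z_0^{\pm1}-b)/(z_0-z_0^{-1})$. So the eigenspace of $z_0$ is definite of the stated sign. Note that a root $z_0>1$ requires $v\ne0$, since $y_1\le\cosh2v$.

**(R2)** *A pole at $\epsilon=\pm1$ is double, and its leading coefficient has the sign of $\epsilon-b$. The only exception is $\epsilon=b=1$, when the pole is simple.*

To see this, let $y_j=\epsilon$. If $\epsilon=b$, then $N_j=1$. Otherwise $N_j-\epsilon$ is nonzero and nilpotent, and $J(N_j-\epsilon)$ is Hermitian of rank one with lower right entry $\epsilon-b$. The coefficient of $(z-\epsilon)^{-2}$ is the sum of the semidefinite terms $[F_j,(N_j-\epsilon)F_j]$ over these blocks. If it vanishes, each of these $F_j$ lies in the null line $\ker(N_j-\epsilon)=\operatorname{im}(N_j-\epsilon)$, and there is no pole at all.

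**Step 1: values $y_j\in(-1,1)$ are simple.** If $z_0$ is a nonreal root, then $t/z_0$ is not a root. So the order of the pole of $m$ at $z_0$ is the multiplicity of $y_j$. Now apply (R1).

**Step 2: $y_1\le\cosh2u$.** By (3.1), the form $[\xi,(N-a)\xi]$ vanishes on an $n$-dimensional subspace. Hence it is not definite on any subspace of dimension $n+1$.

Suppose $y_1>\cosh2u$. Then $a\neq b$, and the determinant of the form on block 1 is $2a(y_1-\cosh2u)>0$. The form takes the value $a-b$ on every $e_{n+j}$. It is therefore definite on $\operatorname{span}(e_1,e_{n+1},\dots,e_{2n})$, a contradiction.

For the remaining steps, fix $\epsilon=\pm1$. Let $r_1\ge\dots\ge r_k\ge1$ be the numbers $e^{2\lambda_j}$ for the indices with $\epsilon y_j\ge1$. The definition of $m$ gives, near $[1,\infty)$,
$$m(\epsilon r)=(\text{analytic})+C(r)(\epsilon r-a)Q(r),\qquad Q(r)=\prod_{i=1}^k\frac{r-tr_i}{(r-r_i)(r-r_i^{-1})},\tag{4.1}$$
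where $C$ is analytic and positive.

At $r_1$, the function $Q$ has a pole with positive leading coefficient. Its order is the multiplicity of $r_1$ in the list, doubled if $r_1=1$.

**Step 3: if $y_1\ge1$, then $y_1$ is simple, and either $uv<0$ or $u=v=0$.** Take $\epsilon=1$. There are three cases.

- *$r_1\ne a$.* By (R1) and (R2), $y_1$ is simple, $v\ne0$, and $r_1-a$ has the sign of $-v$. By Step 2, $1\le r_1\le e^{2|u|}$. So $u\ne0$ and $r_1-a$ has the sign of $u$.
- *$r_1=a>1$.* Then $u<0$ and $\det G=p(a)=0$. For $0\ne\eta\in\ker\chi$, the vector $(0,\eta)$ is a negative eigenvector of $N_L$ with eigenvalue $a$. The proof of (R1) forces $v>0$. If $y_1$ were multiple, $m$ would have a pole at $a$ with positive leading coefficient, contrary to (R1).
- *$r_1=a=1$.* Then $u=0$ and $m$ has a pole of odd order at $1$. By (R2), $v=0$ and $y_1$ is simple.

Together with Step 2 and $y_1\le\cosh2v$, this proves (P2).

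**Step 4: the gaps.** We may assume that $\epsilon=-1$, or that $\epsilon=1$ and $uv<0$. Then (R1), (R2) and (4.1) imply the following.

> Every pole of $Q$ in $(1,\infty)$ is simple, and a pole at $1$ is double. Moreover $Q(r)\to+\infty$ as $r$ decreases to any of these poles.

At a pole with $\epsilon r=a$, which can only be $r_1$, this follows from Step 3 instead. In particular $r_1$ is simple.

Suppose $j$ is the least index with $r_{j+1}>tr_j$. Write
$$Q(r)=\frac1{r-r_1}\cdot\prod_{i<j}\frac{r-tr_i}{r-r_{i+1}}\cdot\frac{\prod_{i\ge j}(r-tr_i)}{\prod_{i>j}(r-r_i)\prod_i(r-r_i^{-1})},$$
and let $r$ decrease to $r_{j+1}$. The first factor has a negative limit, and the last tends to $+\infty$. Every middle factor has a positive limit, unless $tr_{j-1}>r_j=r_{j+1}$.

In that remaining case the pole has order at least $2$, and at least $4$ if $r_j=1$. In all other cases $Q\to-\infty$. Both are impossible, so $r_{j+1}\le tr_j$ for every $j$.

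Finally, $r_k=tr_{k-1}=1$ would give a simple pole at $1$, which is also impossible. This proves (P1) and (P3). Hence $y\in\mathcal P$.

## 5. Construction over the interior

Put
$$\kappa_{jk}(z)=\frac{z/t+t/z-2y_k}{2(y_j-y_k)}.$$
Call two roots of different blocks a *resonant pair* if their product is $t$. When $a=b$, read $(z-a)/(z-b)$ as $1$.

**Lemma 5.** *Let $y\in\mathcal P$.*

1. *The resonant pairs are exactly the pairs $\{\epsilon e^{-2\lambda_j},\epsilon e^{2\lambda_k}\}$ for which $\lambda_j-\lambda_k-x/2$ is an active facet function, with $\epsilon=\operatorname{sgn}y_j$. They are disjoint.*
2. *Let $z$ be a root of block $j$. Then $\kappa_{jk}(z)\notin(-\infty,0]$ unless $z$ is resonant with a root of block $k$. Also $(z-a)/(z-b)\notin(-\infty,0]$ if $z\notin\{a,b\}$.*

*Proof.* Roots with product $t$ are real and of the same sign, and they satisfy $|\lambda_j\pm\lambda_k|=x/2$. By (P3),
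$$\lambda_j+\lambda_k\ge|\lambda_j-\lambda_k|\ge|j-k|\,x/2,\qquad \lambda_j+\lambda_k>x/2.$$
This proves assertion 1.

For nonreal $z$, the numbers in assertion 2 are nonreal or equal to $1$. For $z=\epsilon e^{\pm2\lambda_j}$,
$$\kappa_{jk}(z)=\frac{\cosh(2\lambda_j\pm x)-\epsilon y_k}{\cosh2\lambda_j-\epsilon y_k}.$$
This is positive if $\epsilon y_k<1$. Otherwise it equals
$$\frac{\sinh(\lambda_j-\lambda_k\pm x/2)\sinh(\lambda_j+\lambda_k\pm x/2)}{\sinh(\lambda_j-\lambda_k)\sinh(\lambda_j+\lambda_k)}\ge0,$$
and it vanishes only at a resonance.

The claim about $(z-a)/(z-b)$ is clear for $z<0$. If $z>0$, then $e^{-2\gamma}\le z\le e^{2\gamma}$ by (P2). In that case $a,b$ are both $\ge e^{2\gamma}$ or both $\le e^{-2\gamma}$. ∎

For $y\in\mathcal P^\circ$, neither $a$ nor $b$ is a root and there are no resonant pairs. Using principal square roots, define
$$F(y)=\sum_jh_j(N_j)e_j,\qquad h_j(z)=\sqrt{1-t}\,\sqrt{\frac{z-a}{z-b}}\,\prod_{k\ne j}\sqrt{\kappa_{jk}(z)}.\tag{5.1}$$
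By Lemma 5, $F(y)$ is real and depends analytically on $y\in\mathcal P^\circ$, including at the thresholds $y_j=\pm1$.

For generic $y$, the definition of $m$ and (3.3) give, at a root $z$ of block $j$,
$$\operatorname{Res}_zm=\frac{(1-t)(z-a)}{z-z^{-1}}\prod_{k\ne j}\kappa_{jk}(z)=\rho(z)h_j(z)^2=[F(y),P_zF(y)].\tag{$*$}$$
The function $m$ has no other poles and vanishes at infinity. By continuity, $[F(y),(z-N)^{-1}F(y)]=m(z)$ on all of $\mathcal P^\circ$.

**Lemma 6.** *For $y\in\mathcal P^\circ$ there is a unique $\Pi(y)$ such that $(\sigma,F(y),\Pi(y))$ is admissible. Locally this triple comes from a smooth family of real matrices $K(y)\in\mathcal C$. The vector $F(y)$ is cyclic for $N$.*

*Proof.* We first claim that $D$ has $n$ simple positive zeros, strictly interlaced by the zeros of $E$.

Consider the point of $\mathcal P^\circ$ with $p(z)=z^n+z^{-n}$. At $z=\sqrt t\,e^{i\pi k/n}$, $1\le k<n$, the values $\phi(z)$ are positive and increasing in $k$, and $p(z)$ is real of sign $(-1)^k$. By (3.4), $E$ vanishes at these values and $D$ has sign $(-1)^k$ there. Since $D(0)>0$ and $D(s)\sim(-s)^n$, the claim holds at this point.

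The set $\mathcal P^\circ$ is connected. Indeed, any point can be joined to the convex set $\{1>y_1>\dots>y_n>-1\}$ by moving the outside coordinates into $(-1,1)$ one at a time, innermost first.

On $\mathcal P^\circ$ we have $D(0)=\prod_j2(\cosh2u-y_j)>0$. Moreover $D$ and $E$ have no common zero $s$ there. Otherwise $\phi-s$ would divide $p$, so $p$ would have two roots with product $t$, contrary to Lemma 5. The leading coefficients of $D$ and $E$ are constant. So the claim is an open and closed condition, and it holds throughout $\mathcal P^\circ$.

Hence $E/D=\sum_k c_k/(s_k-s)$ with $s_k,c_k>0$ and $\sum c_k=|w|^2$. Choose, locally smoothly, a real orthogonal matrix $O$ taking $(\sqrt{c_k})_k$ to $w$. Put $\chi=O\operatorname{diag}(\sqrt{s_k})$. Then (3.6) holds.

After conjugation by $\operatorname{diag}(O,1)$, the matrix $N_L-a^{-1}ww^*$ splits into $2\times2$ blocks. These have determinant $t$, distinct traces and nonzero off-diagonal entries. The components of $w$ in them are $(\sqrt{c_k},0)$. So $w$ is cyclic for this matrix, and hence for $N_L$.

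By Lemma 4, the pairs $(N,F(y))$ and $(N_L,w)$ have the same characteristic polynomial and the same resolvent function $m$. Thus the Gram matrices of $N^kF(y)$ and of $N_L^kw$, $0\le k<2n$, are equal and nondegenerate. The rule $gN^kF(y)=N_L^kw$ therefore defines a real $g\in\mathrm U(n,n)$ satisfying (3.1). If $\det g=-1$, change the sign of its last row and adjust $\chi$ accordingly.

Uniqueness follows from Lemma 4(2) and cyclicity. ∎

Define
$$\Psi(y,\tau)=\big[\sigma,\ e^{-iX}F(y),\ e^{-iX}\Pi(y)e^{iX}\big],\qquad X=X(y,\tau)=\bigoplus_j\tau_j(N_j-y_j).\tag{5.2}$$

**Lemma 7.** *Over $\mathcal P^\circ$, every smooth local lift of $\Psi$ pulls $\omega$ back to $\sum dy_j\wedge d\tau_j$.*

*Proof.* Cyclicity of $F$ implies that the effective gauge group acts freely here. By Lu's theorem it suffices to treat the lift $K(y,\tau)=g(y)e^{iX}B_R^{-1}$.

We have $\partial_{\tau_j}K=if(KK^*)K$, where $f$ is a real polynomial with $f(N_k)=\delta_{jk}(N_j-y_j)$. Along this vector field $B_L$ and $B_R$ are constant, while
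$$\dot gg^{-1}=if(KK^*),\qquad \dot g_Rg_R^{-1}=-if(K^*K).$$
So (1.1) gives
$$\omega(\,\cdot\,,\partial_{\tau_j}K)=\tfrac12\operatorname{Re}\operatorname{tr}\big(dB_LB_L^{-1}f(KK^*)\big)-\tfrac12\operatorname{Re}\operatorname{tr}\big(dB_RB_R^{-1}f(K^*K)\big).$$
The two terms equal $\frac14\operatorname{tr}(f(A)A^{-1}dA)$ for $A=B_LB_L^*$ and $A=(B_R^{-1})^*B_R^{-1}$, respectively. Both matrices are conjugate to $N$. Their sum is therefore
$$\tfrac12\operatorname{tr}\big((1-y_jN_j^{-1})\,dN_j\big)=dy_j.$$

Hence the pull-back is $\sum dy_j\wedge d\tau_j+\sum c_{jk}\,dy_j\wedge dy_k$. It is closed, so the $c_{jk}$ do not depend on $\tau$. At $\tau=0$ all matrices in (1.1) are real, so $c_{jk}=0$. ∎

## 6. The boundary, and proof of Theorem 1

In Sections 6.1–6.3 we exclude exceptional points. Then no block $N_j$ is scalar, and $a$ or $b$ can be a root only if $\ell_0$ is active.

### 6.1. Smooth extension

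For a bound index $j$, let $z_j=\operatorname{sgn}(y_j)e^{2\lambda_j}$. Then
$$X(y,d\lambda_j)=\tfrac12(P_{z_j}-P_{1/z_j}).$$
For a non-bound index, $e^{i\tau_j(N_j-y_j)}$ is scalar only if $\tau_j=0$. Consequently
$$e^{iX(y,\tau)}\text{ is a block phase}\iff\tau\in\sum_{j\text{ bound}}2\pi\mathbb Z\,d\lambda_j.\tag{6.1}$$

Fix $y^0\in\mathcal P$ and a chart around it. Let $\{z,z'\}$ be the pair of roots attached by Lemma 5 to an active $\ell_i$, $i\ge1$, so that $zz'=te^{-2\ell_i}$. If $\ell_0$ is active, put $\delta=\operatorname{sgn}v$, $z_-=e^{2\delta\lambda_1}$ and $z_+=1/z_-$. Up to block phases,
$$e^{-iX(y,\theta\,d\ell_i)}=e^{i\theta(P_z+P_{z'})},\qquad e^{-iX(y,\theta\,d\ell_0)}=e^{i\delta\theta P_{z_-}}.\tag{6.2}$$

We show that a gauge transform of the triple (5.2) extends smoothly over the chart. The variables $\beta_k$ act by a smooth function of $N$, so we may set $\beta=0$. We represent the action of the $\theta_i$ by the right-hand sides of (6.2). Write $\zeta_{(z)}=\zeta_i$ if the root $z$ belongs to the pair attached to $\ell_i$, and $\zeta_{(z)}=1$ if it belongs to no pair.

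*The vector $F$, except for block 1 when $\ell_0$ is active.* If $j$ is not bound at $y^0$, Lemma 5 shows that $F_j$ is smooth and cyclic for $N_j$.

For a resonant pair $z,z'$ in blocks $j,k$, we have
$$z/t+t/z-2y_k=\frac zt\Big(1-\frac t{zz'}\Big)\Big(1-\frac{tz'}z\Big).$$
The last factor equals $1-z'^2\neq0$ at $y^0$. So $\kappa_{jk}(z)$ is $\ell_i$ times a smooth positive function. Therefore, for every bound root $z$,
$$P_zF=\zeta_{(z)}\cdot(\text{a smooth nowhere vanishing eigenvector}).\tag{6.3}$$

*Block 1 when $\ell_0$ is active.* Allow the entry $\alpha_1$ to be complex, with $|\alpha_1|=\sigma_1$. The eigenvectors for $z_+$ and $z_-$ are
$$f_+=(1,\kappa\bar\alpha_1),\qquad f_-=(\kappa\alpha_1,1),\qquad \kappa=\sqrt b/(b-z_+),$$
and $\kappa$ is smooth. For $\alpha_1=\sigma_1$ we have
$$e_1=\frac{f_+-\kappa\sigma_1f_-}{1-\kappa^2\sigma_1^2},\qquad \sigma_1^2=(b-z_-)\Big(1-\frac1{bz_-}\Big).$$
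Here $1-\kappa^2\sigma_1^2\neq0$ because $f_\pm$ are independent, and $bz_-\ne1$.

Insert this in (5.1), apply (6.2), and then apply the gauge transformation $\operatorname{diag}(1,e^{-i\psi})$ in block 1. The result is
$$\alpha_1=C|z_--b|^{1/2}e^{i\psi},\qquad F_1=C_+\zeta_{(z_+)}f_++C_-\zeta_{(z_-)}|z_--a|^{1/2}e^{i(\delta\theta_0-\psi)}f_-,$$
where $C,C_\pm$ are smooth nowhere vanishing functions of $y$. Choose $\psi$ as follows.

| Case | $z_-$ at $y^0$ | $\psi$ |
|---|---|---|
| $\lvert u\rvert<\lvert v\rvert$ | $a\ne b$ | $0$ |
| $\lvert u\rvert>\lvert v\rvert$ | $b\ne a$ | $\delta\theta_0$ |
| $u=-v$ | $a=b$ | $\delta\theta_0/2$ |

In each case, every square root that vanishes at $y^0$ combines with its phase to give a smooth nonzero multiple of $\zeta_0$ or $\bar\zeta_0$. So $\alpha$, $F$ and the spectral projections are smooth. At $y^0$, (6.3) holds for every bound root $z\ne a$.

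*The projection $\Pi$.* Decompose $\mathbb C^{2n}$ into the eigenlines of the blocks that are bound at $y^0$ and the planes of the other blocks. Equation (3.2) determines each component of $\Pi$ smoothly, unless the corresponding roots have product $t$ at $y^0$. There are two such cases.

For a resonant pair,
$$P_z\Pi P_{z'}=\frac{(P_zF)(P_{z'}F)^*}{t(1-e^{-2\ell_i})}.\tag{6.4}$$
The numerator contains the factor $|\zeta_i|^2=\ell_i$, so this is smooth. It is nonzero at $y^0$ if $a\notin\{z,z'\}$.

For a root with $z^2=t$ at $y^0$,
$$P_z\Pi P_z=\frac{az-t-\operatorname{Res}_zm}{z^2-t}\,P_z.\tag{6.5}$$
Whenever $z^2=t$, all $\kappa_{jk}(z)$ equal $1$, and $(*)$ gives $\operatorname{Res}_zm=az-t$. The numerator thus vanishes on the hypersurface $z^2=t$, and the quotient is smooth.

So the triple extends smoothly, and the extension is admissible by closedness. In particular $(F(y),\Pi(y))$ extends continuously to $\mathcal P$, and (5.2) makes sense there.

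The chart triple does not depend on $\theta_i$ when $\ell_i=0$. Together with (6.1), this shows that $\Psi$ descends to a continuous map on $\mathcal M$. Its smooth local lifts pull $\omega$ back to $\omega_0$, by Lemma 7 and density.

### 6.2. Bijectivity

The blocks $N_j$ are nonscalar and have disjoint spectra. The centralizer of $N_j$ in $\mathrm U(1,1)$ consists of the matrices $e^{i\psi}e^{i\tau_j(N_j-y_j)}$. Indeed, it is $\mathrm U(1)^2$ for distinct real roots, $\mathbb C^\times$ for nonreal roots, and $\mathrm U(1)\times\mathbb R$ for a Jordan block. Surjectivity now follows from Section 4 and Lemma 4(2).

The centralizer of $N$ is abelian. For injectivity it therefore suffices to show that $\Psi(y,\tau)=\Psi(y,0)$ implies $\tau\in\Gamma_y$.

In that situation there is $k\in\mathsf U$ fixing $\sigma$ such that $R=ke^{-iX}$ fixes $F(y)$ and commutes with $\Pi(y)$. Since the $\sigma_j$ are distinct, $k$ is a block phase, except that it may contain a factor $e^{i\psi P_{z_-}}$ when $\sigma_1=0$. In that case $\ell_0$ is active.

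The matrix $R$ commutes with $N$. By cyclicity it is the identity on the non-bound blocks. On each bound eigenline it is a phase $R_z$. By (6.3), $R_z=1$ unless $z=a$ or $z$ belongs to a resonant pair. By (6.4), $R_z=R_{z'}$ for each resonant pair not containing $a$. If $a$ is a root, then $\ell_0$ is active and $a=z_-$.

Thus $e^{-iX}$ lies in the group generated by block phases and the circles (6.2) of the active facets. By (6.1), $\tau\in\Gamma_y$.

### 6.3. Continuity of the inverse

The space $M$ is metrizable, being a quotient by a compact group. Suppose $\Psi(y^{(k)},\tau^{(k)})$ converges. Then $y^{(k)}\to y\in\mathcal P$. It suffices to find a subsequence along which $\tau^{(k)}$ converges modulo $\Gamma_{y^{(k)}}$.

For indices bound at $y$, this follows from compactness of the circle. For any other $j$, consider
$$R_k=e^{-i\tau^{(k)}_j(N_j^{(k)}-y_j^{(k)})}.$$
The gauge invariant norm $\|F\|$ is bounded along the sequence, $R_k$ commutes with $N_j^{(k)}$, and $F_j(y)$ is cyclic. So $R_k$ is bounded. A subsequence converges to an element of $\mathrm{SU}(1,1)$ commuting with $N_j$, which has the form $\pm e^{-i\tau_j(N_j-y_j)}$.

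Then $\pm R_ke^{i\tau_j(N_j^{(k)}-y_j^{(k)})}\to1$. Its logarithm is $-i\varepsilon_k(N_j^{(k)}-y_j^{(k)})$ with real $\varepsilon_k\to0$. By (6.1), $\tau_j^{(k)}$ may be replaced by $\tau_j+\varepsilon_k$, which converges.

### 6.4. Exceptional points

Let $u=v=0$, and let $\sigma_1$ take either sign. Then
$$N_1-y_1=\sigma_1Y,\qquad Y=\begin{pmatrix}-\sigma_1/2&1\\-1&\sigma_1/2\end{pmatrix}.$$
Since $\beta_1\,d\sigma_1=\tau_1\,dy_1$, formula (5.2) gives
$$F_1=e^{i\beta_1Y}h_1(N_1)e_1.$$
Here $a=b$, so $h_1(N_1)$ is smooth, and it is a positive scalar at $\sigma_1=0$.

The number $t$ is not a root there. So (3.2) determines the rows and columns of $\Pi$ belonging to block 1 smoothly in terms of $F$. The other blocks are treated as in Section 6.1. The sign change of $(\sigma_1,\beta_1)$ is the gauge transformation $\operatorname{diag}(1,-1)$ in block 1. Thus $\Psi$ extends, with smooth local lifts.

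At $\sigma_1=0$ the first factor of the centralizer is all of $\mathrm U(1,1)$. By the previous paragraph, an element $R_1$ of this factor affects the triple only through $R_1e_1$. Modulo diagonal unitary matrices, a vector $\xi\in\mathbb C^2$ with $[\xi,\xi]=1$ is classified by $|\xi_2|$. Since
$$e^{i\beta_1Y}e_1=(\cosh\beta_1,-i\sinh\beta_1),$$
each class occurs for exactly one value of $|\beta_1|$. Applying Section 6.2 to the other blocks gives bijectivity.

Finally, near $\sigma_1=0$ the roots of $Y$ are nonreal and $e_1$ is cyclic for $Y$. So a bound on $\|F_1\|$ bounds $\beta_1$, and Section 6.3 applies.

### 6.5. Conclusion

We have proved part 1 and all of part 2 except its last sentence. If $u+v\ne0$, then $M$ is a symplectic manifold of dimension $2n$ by [FG]. The map $\Psi$ is then a smooth symplectic bijection, hence a symplectomorphism.

The flow of $\mathcal H_k$ replaces $g$ by $ge^{isN^k}$, up to a scalar phase. Since
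$$N_j^k=T_k(y_j)+\tfrac1kT_k'(y_j)(N_j-y_j),$$
part 3 follows from (5.2) and continuity. ∎

## 7. Proof of Theorem 2

We have
$$g^\dagger g=J(1-2\Pi).\tag{7.1}$$
By the Cartan decomposition of $g$, the upper left block of this matrix has eigenvalues $\cosh2q_j$. Hence $-\Pi_{11}$ is a dual Lax matrix with eigenvalues $\sinh^2q_j$, and
$$\hat H=-\sum_j[e_j,\Pi e_j].$$

By continuity we may take $y$ generic. Insert $1=P_z+P_{1/z}$ on both sides of $\Pi$ in block $j$, and use (3.2). The two off-diagonal terms contribute
$$\frac{2\rho(z)\rho(z^{-1})h_j(z)h_j(z^{-1})}{1-t}\cos\big(\tau_j(z-z^{-1})\big)=A_j\cosh\Big(2\tau_j\sqrt{1-y_j^2}\Big).\tag{7.2}$$
This equality follows from the three identities
$$\rho(z)\rho(z^{-1})=\frac{b(\cosh2v-y_j)}{2(1-y_j^2)},\qquad \frac{(z-a)(z^{-1}-a)}{(z-b)(z^{-1}-b)}=\frac{a(\cosh2u-y_j)}{b(\cosh2v-y_j)},$$
$$\kappa_{jk}(z)\kappa_{jk}(z^{-1})=\frac{y_j^2+y_k^2-2y_jy_k\cosh x+\sinh^2x}{(y_j-y_k)^2}.$$

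Formula (6.5) holds at every root for generic $y$. So the diagonal terms add up to the sum, over the roots of $p$, of the residues of
$$\frac{\rho(z)}{z^2-t}\Big(m(z)-(az-t)\frac{p'(z)}{p(z)}\Big).$$
This function is regular at $0$ and is $O(z^{-2})$ at infinity. By l'Hôpital's rule, the bracket vanishes at $\pm\sqrt t$. The only other poles are at $\pm1$, where $p'=0$. The sum therefore equals
$$-\sum_{\epsilon=\pm1}\frac{(\epsilon-b)\,m(\epsilon)}{2(1-t)}=-\sum_{\epsilon=\pm1}\frac{t(\epsilon-a)(\epsilon-b)}{2(1-t)^2}\Big(\prod_j\frac{\cosh x-\epsilon y_j}{1-\epsilon y_j}-1\Big)=V.$$

For $u+v\ne0$, the $\hat p_j$ are action variables of the rotation action on $\mathbb C^{n-1}\times\mathbb C^\times$ [FG]. The functions $\sum_j e^{2k\hat p_j}$ therefore commute, are generically independent, and have complete linear flows there. Theorem 1 transports them to $\mathcal M$, where the flows of the $\mathcal H_k$ are linear. ∎

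## 8. Proof of Theorem 3

Up to gauge, the trajectory is
$$g(s)=g_0\bigoplus_je^{i(s+\tau_j)(N_j-y_j)},$$
where $g_0$ realizes the triple $(\sigma,F(y),\Pi(y))$. The norm of the $j$-th block is of order $e^{|s|\sqrt{1-y_j^2}}$, $|s|$ or $1$, according as $|y_j|<1$, $|y_j|=1$ or $|y_j|>1$. Multiplication by $g_0$ changes the logarithms of the singular values by bounded amounts. This proves the first statement.

For the second we use Cauchy determinants, following Ruijsenaars [R]. Let $I=\{j_1,\dots,j_k\}$. For $s\to\pm\infty$ put $z_j=e^{\mp i\vartheta_j}$ and $P=\sum_{j\in I}P_{z_j}$. Since the speeds are distinct,
$$e^{2(q_1+\dots+q_k)}=\|\Lambda^kg(s)\|^2=e^{\pm2\sum_{j\in I}(s+\tau_j)\sin\vartheta_j}\big(\|\Lambda^k(g_0P)\|^2+o(1)\big).\tag{8.1}$$

Let $\xi_j=P_{z_j}e_j$. This is a null vector with first component $\rho(z_j)$, and $P_{z_j}=\xi_j\bar\xi_j^{\,*}/\rho(z_j)$. The rows $\bar\xi_j^{\,*}/\rho(z_j)$ are mutually orthogonal and have squared norm $2$. Therefore
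$$\|\Lambda^k(g_0P)\|^2=2^k\det\big((g_0\xi_i)^\dagger g_0\xi_j\big)_{i,j\in I}.$$

Since $[\xi_i,\xi_j]=0$, equations (7.1) and (3.2) give
$$(g_0\xi_i)^\dagger g_0\xi_j=\frac{2\bar d_id_j}{\bar z_iz_j-t},\qquad d_j=\rho(z_j)h_j(z_j).$$
By (7.2), $|d_j|^2=(1-t)A_j/2$. Cauchy's formula gives
$$\det\Big(\frac1{\bar z_iz_j-t}\Big)_{i,j\in I}=(1-t)^{-k}\prod_{\{i,j\}\subset I}S(\vartheta_i-\vartheta_j)^{-1},$$
where the product runs over unordered pairs of distinct indices. Hence
$$\|\Lambda^k(g_0P)\|^2=\prod_{j\in I}2A_j\prod_{\{i,j\}\subset I}S(\vartheta_i-\vartheta_j)^{-1}>0.$$
Dividing (8.1) for $k$ by (8.1) for $k-1$ gives the stated asymptotics. ∎

## References

[FG] L. Fehér, T. F. Görbe, *The full phase space of a model in the Calogero–Ruijsenaars family*, J. Geom. Phys. 115 (2017) 139–149; arXiv:1603.02877.

[FM1] L. Fehér, I. Marshall, *The action-angle dual of an integrable Hamiltonian system of Ruijsenaars–Schneider–van Diejen type*, J. Phys. A 50 (2017) 314004; arXiv:1702.06514.

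[FM2] L. Fehér, I. Marshall, *Global description of action-angle duality for a Poisson–Lie deformation of the trigonometric $BC_n$ Sutherland system*, Ann. Henri Poincaré 20 (2019) 1217–1262; arXiv:1710.08760.

[Le] E. Lerman, *Symplectic cuts*, Math. Res. Lett. 2 (1995) 247–258.

[Lu] J.-H. Lu, *Momentum mappings and reduction of Poisson actions*, in: Symplectic Geometry, Groupoids, and Integrable Systems, Springer, 1991, 209–226.

[Ma] I. Marshall, *A new model in the Calogero–Ruijsenaars family*, Commun. Math. Phys. 338 (2015) 563–587; arXiv:1311.4641.

[P1] B. G. Pusztai, *The hyperbolic $BC_n$ Sutherland and the rational $BC_n$ Ruijsenaars–Schneider–van Diejen models: Lax matrices and duality*, Nucl. Phys. B 856 (2012) 528–551; arXiv:1109.0446.

[P2] B. G. Pusztai, *Scattering theory of the hyperbolic $BC_n$ Sutherland and the rational $BC_n$ Ruijsenaars–Schneider–van Diejen models*, arXiv:1304.2462.

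[R] S. N. M. Ruijsenaars, *Action-angle maps and scattering theory for some finite-dimensional integrable systems I*, Commun. Math. Phys. 115 (1988) 127–165.
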